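# Exact asymptotics of the total visibility among convex obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of the total visibility $\mathfrak V$, the length of the longest unobstructed segment issued from the origin, in a stationary Boolean model of convex bodies in $\mathbb R^d$. The grains need not be isotropic, smooth or bounded. We prove that $\mathbb P(\mathfrak V>r)\sim 1-e^{-\Lambda}$ with an explicit $\Lambda$. Under a logarithmic moment condition, this holds uniformly in the intensity and in the radius of an obstacle-free ball around the observer, and it yields two Gumbel limits. In the plane we also obtain three terms of the tail, the third being determined by the corners of the grains.

## 1. The model and the results

How far can one see in a forest? Pólya [12] asked this for trees on a lattice, and for random trees when the direction of sight is fixed. Calka, Michel and Porret-Blanc [3] considered all directions at once. For a planar Boolean model of unit intensity with bounded, rotation-invariant convex grains, they proved that $r^{-1}\log\mathbb P(\mathfrak V>r)$ tends to minus the expected mean width [3, Theorem 3.2]. For balls in dimension $d\ge3$ they found the rate up to a factor $d$. They also derived Gumbel limits for small or distant balls from Janson's covering theorem [7].

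The best tail estimate in the literature is, to our knowledge, that of Mu and Sapozhnikov [9], who refined a method of Elias and Tykesson [4]. For balls with random radii, they show that $\mathbb P(\mathfrak V>r)$ is within constant factors of $r^{2(d-1)}$ times the probability of seeing to distance $r$ in a given direction. They studied the visible window around a visible point in [10]. See [11] and [6] for recent work on another functional and on curved spaces.

Our setting is as follows. Let $d\ge2$ and $n=d-1$. We write $B_r$ for the closed ball of radius $r$ about $0$, $\sigma$ for surface measure on $\mathbb S^{n}$, $|\cdot|$ for volume in the relevant dimension, and $\omega_k$ for the volume of the unit $k$-ball. Let $K\ni0$ be a random compact convex subset of $\mathbb R^d$, with diameter $D$, and put $Y=|K+B_1|$. The occupied phase is
$$\mathfrak O=\bigcup_{z\in\mathbf X}(z+K_z),$$
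where $\mathbf X$ is a stationary Poisson process of intensity $\lambda$ and the $K_z$ are independent copies of $K$. We assume $\mathbb EY<\infty$, which says exactly that bounded sets meet finitely many obstacles. We condition on $\mathfrak O\cap B_s=\emptyset$, with $s=0$ unless otherwise stated.

**Definition 1.1.** The total visibility is
$$\mathfrak V=\sup\{r:\ [0,ru]\cap\mathfrak O=\emptyset\text{ for some }u\in\mathbb S^n\}.$$

Let $K_u$ be the projection of $K$ on $u^\perp$, and set
$$h(u)=\mathbb E|K_u|,\qquad h_*=\min_u h(u).$$
By Cauchy's projection formula, $h$ is Lipschitz. If $h_*=0$ then $\mathfrak V=\infty$ almost surely, so we assume $h_*>0$.

For every model whose grains have interior points, we prove that
$$\mathbb P(\mathfrak V>r)\sim\Big(\frac{\lambda r^2}{2}\Big)^{d-1}\int_{\mathbb S^n}\kappa(u)\,e^{-\lambda rh(u)}\,\sigma(du),\tag{1.1}$$
with $\kappa$ given explicitly by (4.1). The prefactor $r^{2(d-1)}$ found for balls is not universal: for parallel unit cubes the tail is equivalent to $2d\,r^{d-1}e^{-\lambda r}$.

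In the setting of [3, Theorem 3.2], and provided very thin grains are rare, we go two orders further:
$$\mathbb P(\mathfrak V>r)=\Big(\lambda\pi r^2+\lambda\pi hr-\mathbb E\sum_{\text{corners of }K}\psi(\alpha)+o(1)\Big)e^{-\lambda hr}.\tag{1.2}$$
Here $h$ is the expected mean width, $\alpha$ is the interior angle at the corner, and
$$\psi(\alpha)=\begin{cases}1+\alpha\cot\alpha-4\log\sin\alpha,&0<\alpha\le\pi/2,\\ 1+(\pi-\alpha)\cot\alpha,&\pi/2\le\alpha<\pi.\end{cases}$$
The constant term is thus $0$ for discs and $-4$ for rectangles.

Section 2 contains the basic coverage estimates. Section 3 proves (1.2) and its anisotropic version. Section 4 proves the main result, Theorem 4.1, a form of (1.1) that is uniform in $\lambda$ and $s$. Section 5 deduces the Gumbel limits. Two geometric lemmas are postponed to the appendices. Standard convex geometry is taken from [13], and the Mecke formula from [14].

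## 2. Shadows and coverage of the sphere

Fix $r>s$ and put
$$\ell=r-s,\qquad\tau=\lambda\ell,\qquad\delta=\frac{2}{\lambda(r^2-s^2)},\qquad\text{so that}\quad\frac1\tau\le r\delta\le\frac2\tau.$$
The obstacles $G=z+K$ form a Poisson process of intensity $\lambda\Theta$. Here $\Theta$ is the image of $dz\,\mathbb P(K\in\cdot)$, restricted to sets missing $B_s$.

The *shadow* $S=S(G)$ is the set of directions of the points of $G\cap B_r$. It is closed, spherically convex, and contained in an open hemisphere. Let $U$ be the open set of directions lying in no shadow. As in [3], $\mathfrak V>r$ if and only if $U\ne\emptyset$. Put
$$p(u)=\mathbb P(u\in U)=e^{-\lambda\Theta(u\in S)}.$$
Let $U^u$ be the uncovered set once all shadows containing $u$ are deleted. It has the law of $U$ given $u\in U$.

We write $Q(u,\varepsilon)$ for the open cap of centre $u$ and angular radius $\varepsilon$. The positive constants $c,C$ depend only on the law of $K$, and also on $\lambda$ when $\lambda$ is fixed. Finally, let
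$$\Phi(x)=\mathbb E\big[Y\min(1,(D+1)/x)\big],$$
which decreases to $0$ as $x\to\infty$.

**Lemma 2.1.** *The following hold for $\ell$ large enough.*

1. *$\ell(h(u)-\Phi(\ell))\le\Theta(u\in S)\le\ell h(u)$, with equality on the right if $s=0$.*
2. *$\Theta\big(S\cap Q(u,1/r)\ne\emptyset,\ S\not\subset Q(u,\varphi)\big)\le C\ell\,\Phi(r\varphi)$ for $2/r\le\varphi\le\pi$.*
3. *$\Theta(\emptyset\ne S\cap Q\ne Q)\le C\ell r\varepsilon$ for every cap $Q$ of radius $\varepsilon\le1/r$.*
4. *$\Theta(v\in S,\ u\notin S)\ge c\,\ell\min(1,r\angle(u,v))$.*

*Proof.* We use two elementary facts. First, if compact convex sets $L,L'$ are at Hausdorff distance at most $\eta\le1$, then
$$L\triangle L'\subset\partial L+B_\eta,\qquad|\partial L+B_\eta|\le2\eta\,|L+B_1|.\tag{2.1}$$
The bound follows from Steiner's formula, the inner layer being no larger than the outer one. Second, covering a segment $I$ of length $t$ by unit balls gives
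$$|I-K+B_1|\le(t+1)|K+B_2|\le2^d(t+1)Y.\tag{2.2}$$
Note also that $|K_u|\le Y$.

(1) The translates of $K$ which the line $\mathbb Ru$ first meets at $tu$, with $t\in dt$, have measure $|K_u|\,dt$. For such a translate to miss $B_s$ and shadow $u$, it is necessary that $t\in(s,r]$. It is sufficient that $t\in(s+D,r]$, or that $t\in(0,r]$ when $s=0$.

(2) The obstacle contains a point $tv$ with $t\in(s,r]$ and $v\in Q(u,1/r)$. It also contains a point at angle at least $\varphi/2$ from $v$. Hence $D\ge t\sin(\varphi/2)$, so $t\le T:=4D/\varphi$. Thus $G+B_1$ meets $[su,\min(T,r)u]$. By (2.2), the measure of such translates is at most
$$CY\big(\min(T,r)+1-s\big)_+\le CY(\ell+1)\min\big(1,(T+1)/r\big).$$
Now use $T+1\le4(D+1)/\varphi$ and take expectations.

(3) Let $u$ be the centre of $Q$ and $L_v=[sv,rv]-K$. The obstacles in question have $z\in L_u\triangle L_v$ for some $v\in Q$. Apply (2.1) with $\eta=r\varepsilon$, and then (2.2).

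(4) Choose $D_0$ such that $\mathbb E[|K_v|;D\le D_0]\ge h_*/2$ for all $v$. For $D\le D_0$, consider $G=y+tv+K$ with $-y\in K_v$ and $s+\ell/2\le t\le r-D_0$. This set misses $B_s$, shadows $v$, and lies in $\{\langle\cdot,v\rangle\ge r/4\}$.

Suppose it also shadows $u$. Then $u$ is the direction of $v+w$ with $w\perp v$ and $\|w\|\ge\angle(u,v)$. Moreover $\zeta w-y\in K_v$ for some $\zeta\ge r/4$, so $rw/4-y\in K_v$ by convexity. On each chord of $K_v$ parallel to $w$, this last condition fails for a proportion at least $\min(1,r\|w\|/(4D_0))$ of the points $-y$. Integrating over $y$, $t$ and $K$ proves the claim. ∎

For $\tau\ge2$, fix a maximal $\delta$-separated family $(v_i)$ in $\mathbb S^n$. The caps $Q_i=Q(v_i,\delta)$ cover the sphere, and a cap of radius $\varphi\ge\delta$ meets at most $C(\varphi/\delta)^n$ of them. By Lemma 2.1(3), $\lambda\Theta(\emptyset\ne S\cap Q_i\ne Q_i)\le C$.

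If $Q_i$ is not covered, then no single shadow contains it. So, after deleting the obstacles in any given class $\mathcal D$,
$$\mathbb P(Q_i\text{ is not covered})\le C\exp\big(-\lambda\Theta(v_i\in S,\ G\notin\mathcal D)\big).\tag{2.3}$$
Also $p(v_i)\le Cp(v)$ for $v\in Q_i$. Together with the Lipschitz property of $h$, this gives
$$\sum_ip(v_i)\le C\delta^{-n}\int p\,d\sigma,\qquad\int p\,d\sigma\ge c\,\tau^{-n}e^{-\tau h_*}.\tag{2.4}$$
The second bound holds for all $\tau\ge1$. These estimates already extend the bounds of [9], by the same method, to all convex grains.

**Proposition 2.1.** *For fixed $\lambda$, $s=0$ and $r\to\infty$,*
$$\mathbb P(\mathfrak V>r)\asymp r^{2n}\int e^{-\lambda rh}\,d\sigma.$$
*In particular, $r^{-1}\log\mathbb P(\mathfrak V>r)\to-\lambda h_*$.*

*Proof.* The upper bound follows from (2.3) and (2.4). Since $U$ is open,
$$\mathbb P(U\ne\emptyset)=\int p(u)\,\mathbb E[1/\sigma(U^u)]\,\sigma(du).$$
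Lemma 2.1(4) gives $\mathbb E\sigma(U^u)\le Cr^{-2n}$, and Jensen's inequality gives the lower bound. ∎

## 3. A three-term expansion in dimension two

In this section $d=2$, $s=0$ and $\lambda$ is fixed. We identify $u_\theta=(\cos\theta,\sin\theta)$ with $\theta$, so that $p(\theta)=e^{-\lambda rh(\theta)}$. Let $w=\min_u|K_u|$ be the minimal width of $K$.

Take a point of $K$ minimising $\langle\cdot,u_\theta\rangle$. It splits the support line orthogonal to $u_\theta$ into two half-lines. Let $\alpha_1,\alpha_2\ge0$ be the angles between these half-lines and the adjacent sides of the tangent cone. With $\cot0=\infty$, put
$$\gamma_K(\theta)=\frac1{(\cot\alpha_1)_++(\cot\alpha_2)_+},\qquad\gamma(\theta)=\mathbb E\gamma_K(\theta).$$
Thus $\gamma_K(\theta)=0$ unless the point is a corner.

**Theorem 3.1.** *Suppose that $D$ is bounded and that $\mathbb P(w\le x)=o(x^2)$ as $x\to0$. Then*
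$$\mathbb P(\mathfrak V>r)=\int_0^{2\pi}\Big(\frac{\lambda r^2}2+\frac{\lambda r}2\,h\big(\theta+\tfrac\pi2\big)-2\gamma(\theta)+o(1)\Big)e^{-\lambda rh(\theta)}\,d\theta,$$
*where $o(1)$ depends only on $r$. For rotation-invariant $K$, this is (1.2).*

Write $I=\int_0^{2\pi}p$ and $\rho=r^{-7/4}$. A nonempty shadow is an arc $[a,a+\xi]$ with $\xi<\pi$, and only nonempty shadows are considered below. We need the measure of the very short ones, which is computed in Appendix 1.

**Lemma 3.1.** *Let $\mathcal M(\theta,\varepsilon)=\Theta(\emptyset\ne S\subset(\theta,\theta+\varepsilon))$. Under the assumptions of Theorem 3.1, $\gamma$ is bounded and, uniformly in $\theta$ and $0<\varepsilon\le2\rho$,*
$$\mathcal M(\theta,\varepsilon)=\tfrac12r^2\varepsilon^2(\gamma(\theta)+o(1))+o(r^4\varepsilon^3).$$

### 3.1. The mean number of dark arcs

Let $T$ be the sector of $B_r$ between the angles $\theta$ and $\theta+\varepsilon$, with $\varepsilon<\pi$. We have $a\in(\theta,\theta+\varepsilon]$ exactly when $G$ meets $T$ but not $[0,ru_\theta]$.

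Let $H(\theta)$ be the mean support function of $-K$ at $u_\theta$, which is Lipschitz. The mixed area formula gives
$$\mathbb E\big[|T-K|-|[0,ru_\theta]-K|\big]=\frac{r^2\varepsilon}2+r\int_\theta^{\theta+\varepsilon}H+rH\big(\theta+\varepsilon+\tfrac\pi2\big)-rH\big(\theta+\tfrac\pi2\big).$$
Hence, under $\Theta$, the initial point $a$ has density
$$f(\theta)=\tfrac12r^2+rH(\theta)+rH'\big(\theta+\tfrac\pi2\big)=\tfrac12r^2+O(r).\tag{3.1}$$
By reflection, the terminal point also has a density. So different shadows almost surely have no common endpoint.

Let $N$ count the obstacles whose initial point lies in no other shadow. If $U$ is empty or is the whole circle, then $N=0$. Otherwise $N$ is the number of *dark arcs*, that is, of components of $\mathbb S^1\setminus U$. Since $\mathbb P(U=\mathbb S^1)\le e^{-\lambda\pi r^2}$,
$$\mathbb P(\mathfrak V>r)=\mathbb EN-\mathbb E(N-1)_++o(I).\tag{3.2}$$

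By the Mecke formula, $\mathbb EN=\lambda\int fp$. From $h(\theta)=H(\theta+\frac\pi2)+H(\theta-\frac\pi2)$ we get
$$f(\theta)+f(\theta+\pi)=r^2+rh\big(\theta+\tfrac\pi2\big)+rh'(\theta).$$
As $p$ is $\pi$-periodic and $\int h'p=0$, it follows that
$$\mathbb EN=\frac\lambda2\int_0^{2\pi}\big(r^2+rh(\theta+\tfrac\pi2)\big)p(\theta)\,d\theta.\tag{3.3}$$

### 3.2. The excess of dark arcs

We introduce three counts:

- $N_1$ counts the obstacles with $\xi<\rho$ such that neither $a$ nor $a+\xi$ lies in another shadow.
- $N_2$ counts the pairs $(G,G')$ such that $G$ is counted by $N$, $\xi(G)<\rho$, and $S(G')\subset(a(G),a(G)+\rho)$.
- $N_3$ counts the obstacles counted by $N$ for which $U\not\subset Q(a,\rho/4)$.

We claim that
$$N_1-N_3\le(N-1)_+\le N_1+N_2+N_3.\tag{3.4}$$
This is clear if $N_3=N$, since $N_1\le N$. Otherwise $U$ lies in an arc of length $\rho/2$, and exactly $N-1$ dark arcs are shorter than $\rho$. Those equal to a single shadow are counted by $N_1$. Each of the others supplies a pair counted by $N_2$. This proves (3.4).

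By (2.3) and Lemma 2.1(4),
$$\mathbb P\big(U^\theta\not\subset Q(\theta,\rho/4)\big)\le Cr^2e^{-cr^{1/4}}.$$
The Mecke formula and (3.1) then give $\mathbb EN_3=o(I)$.

Let $\nu$ be the image of the measure $p(a)\,d\Theta$ under $\xi$. Its total mass is $O(r^2I)$. Put $\Psi(\varepsilon)=\int(\varepsilon-\xi)_+\,\nu(d\xi)$. Since $r\rho\to0$, the function $p$ varies by a factor $1+o(1)$ on arcs of length $2\rho$. Fubini's theorem and Lemma 3.1 therefore give, uniformly for $\varepsilon\le2\rho$,
$$\Psi(\varepsilon)=(1+o(1))\int p(\theta)\mathcal M(\theta,\varepsilon)\,d\theta=\frac{r^2\varepsilon^2}2\Big(\int\gamma p+o(I)\Big)+o(r^4\varepsilon^3I).\tag{3.5}$$
In particular $\nu([0,\rho))\le\Psi(2\rho)/\rho=O(r^{1/2}I)$. Also $\sup_\theta\mathcal M(\theta,\rho)=O(r^{-5/4})$. Thus
$$\mathbb EN_2\le\lambda^2\,\nu([0,\rho))\,\sup_\theta\mathcal M(\theta,\rho)=o(I).$$

It remains to evaluate $\mathbb EN_1$. Uniformly for $\xi<\rho$,
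$$\Theta(\theta+\xi\in S,\ \theta\notin S)=\int_\theta^{\theta+\xi}f-\mathcal M(\theta,\xi)=\tfrac12r^2\xi+o(1).$$
With $\beta=\lambda r^2/2$, the Mecke formula yields
$$\mathbb EN_1=(1+o(1))\,\lambda\int_{[0,\rho)}e^{-\beta\xi}\,\nu(d\xi).$$
Now
$$\int e^{-\beta\xi}\,\nu(d\xi)=\beta^2\int_0^\infty\Psi(\varepsilon)e^{-\beta\varepsilon}\,d\varepsilon.$$
The ranges $\xi\ge\rho$ and $\varepsilon\ge\rho$ contribute $o(I)$, because $\beta\rho=\lambda r^{1/4}/2$. Inserting (3.5), we obtain
$$\mathbb EN_1=\frac{\lambda r^2}\beta\Big(\int\gamma p+o(I)\Big)+o(r^4\beta^{-2}I)=2\int\gamma p+o(I).$$
Together with (3.2)–(3.4), this proves the expansion.

To get (1.2), consider a corner of angle $\alpha$. As $\theta$ varies, $\alpha_1$ runs through $(0,\pi-\alpha)$ at unit speed, and $\alpha_2=\pi-\alpha-\alpha_1$. When both angles are acute, $\gamma_K=\sin\alpha_1\sin\alpha_2/\sin\alpha$. Otherwise $\gamma_K=\tan\min(\alpha_1,\alpha_2)$. Integration shows that the corner contributes $\psi(\alpha)$ to $2\int\gamma_K$. This completes the proof of Theorem 3.1. ∎

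## 4. Exact asymptotics in every dimension

We shall use two assumptions.

**(A)** For each $u$, the set $K_u$ almost surely has interior points in $u^\perp$.

**(B)** $\mathbb E[Y\log(1+Y)]<\infty$.

Assumption (A) holds if $K$ has interior points. It also holds if $K$ is rotation-invariant and of dimension at least $d-1$. It is in force from now on.

Let $\Sigma_u$ be the mean surface area measure of $-K_u$, a finite measure on the unit sphere of $u^\perp$. For $d=2$ it consists of two unit masses. Let $\varpi(v_1,\dots,v_n)$ be the fraction of that sphere lying in the positive hull of $v_1,\dots,v_n$. Define
$$\kappa(u)=\frac1{n!}\int|\det(v_1,\dots,v_n)|\,\varpi(v_1,\dots,v_n)\,\Sigma_u(dv_1)\cdots\Sigma_u(dv_n),\tag{4.1}$$
$$\Lambda=\Big(\frac{\lambda(r^2-s^2)}2\Big)^{n}\int_{\mathbb S^n}\kappa(u)\,p(u)\,\sigma(du).$$
By (A), the support of $\Sigma_u$ spans $u^\perp$, so $\kappa>0$. The integrand in (4.1) is continuous. Hence $\kappa$ is continuous, by weak continuity of surface area measures and dominated convergence.

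**Theorem 4.1.** *Under (A) and (B),*
$$\mathbb P(\mathfrak V>r)=(1+o(1))\,(1-e^{-\Lambda})\qquad\text{as }r-s\to\infty,$$
*uniformly in $s\ge0$ and $\lambda\ge1/(r-s)$. Under (A) alone, the same holds uniformly in the range $\lambda(r-s)\ge C_0\log r$, for a constant $C_0$. In particular, (1.1) holds under (A) alone.*

Under (A) and (B), the remaining range $\lambda<1/(r-s)$ is trivial: there $\mathbb P(\mathfrak V>r)\to1$ by monotonicity in $\lambda$.

The proof combines the harmonic mean formula [1] with a Chen–Stein coupling [2]. The description of small holes by Poisson polytopes goes back to Hall [5] and Janson [7], and $\kappa(u)$ is the analogue of their covering constant.

### 4.1. The visible set near a visible direction

In this subsection the parameters follow a sequence along which $\ell\to\infty$ and $\tau\to\infty$. For $x\in u^\perp$, let $u(x)$ be the direction of $u+\delta x$, and put
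$$Z_u=\{x\in u^\perp:\ u(x)\in U^u\}.$$
Let $\Pi_u=\bigcap\{x\in u^\perp:\langle x,v\rangle\le t\}$, where $(v,t)$ runs over a Poisson process of intensity $\Sigma_u(dv)\,dt$ with $t>0$. The measure $\Sigma_u$ has barycentre $0$ and spanning support, so $\Pi_u$ is a bounded polytope. It is almost surely simple, because $t$ has a diffuse law.

The next lemma is proved in Appendix 2.

**Lemma 4.1.** *Let $u\to u_\infty$, and identify $u^\perp$ with $u_\infty^\perp$ by rotations tending to the identity. For every finite set $F\ni0$,*
$$\mathbb P(F\subset Z_u)\to\exp\Big(-\int\max_{x\in F}\langle x,v\rangle\,\Sigma_{u_\infty}(dv)\Big)=\mathbb P(F\subset\Pi_{u_\infty}).$$

**Lemma 4.2.** *$\mathbb E[1/|\Pi_u|]=\kappa(u)$.*

*Proof.* We drop the index $u$. The events $\{z\in\Pi\}$ and $\{-z\in\Pi\}$ have equal probability, since $\Sigma$ has barycentre $0$. The change of variable $t\mapsto t-\langle z,v\rangle$ shows that $\Pi-z$, given the first event, has the law of $\Pi$ given the second. So, for $\phi\ge0$,
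$$\mathbb E[\phi(\Pi-z);\,z\in\Pi]=\mathbb E[\phi(\Pi);\,-z\in\Pi].\tag{4.2}$$

The normal cones at the vertices of $\Pi$ tile the space, so their fractions $\varpi$ sum to $1$. We multiply this sum by $1/|\Pi|$ and apply the Mecke formula. For linearly independent normals $v=(v_1,\dots,v_n)$, set $\mathsf C=\{x:\langle x,v_i\rangle\le0\text{ for all }i\}$ and substitute $t_i=\langle z,v_i\rangle$. This gives
$$\mathbb E\frac1{|\Pi|}=\frac1{n!}\int\varpi(v)\,|\det v|\int_{-\mathsf C}\mathbb E\Big[\frac{\mathbf 1\{z\in\Pi\}}{|(\Pi-z)\cap\mathsf C|}\Big]dz\;\Sigma^{\otimes n}(dv).$$
By (4.2), the inner integral equals $\mathbb E\big[|\Pi\cap\mathsf C|/|\Pi\cap\mathsf C|\big]=1$. ∎

Set $Q^*=Q(u,\sqrt\tau\,\delta)$, a cap of radius $o(1/r)$, and
$$X_u=\delta^{-n}\sigma(U^u\cap Q^*).$$

**Lemma 4.3.** *With $q=1+1/(2n)$, we have eventually $\sup_u\mathbb EX_u^{-q}\le C$. Moreover, $\sup_u|\mathbb EX_u^{-1}-\kappa(u)|\to0$.*

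*Proof.* In the chart $x\mapsto u(x)$, the cap $Q^*$ is a ball of radius at least $\sqrt\tau$. On this ball, $\delta^{-n}d\sigma=(1+o(1))\,dx$ uniformly.

The shadows not containing $u$ become closed convex sets, at distances $T_1\le T_2\le\cdots$ from $0$. We set $T_i=\infty$ once they are exhausted. The $i$-th set lies in a half-space $\{\langle x,w_i\rangle\ge T_i\}$ with $\|w_i\|=1$. Put $t_i=\min(T_i,1)$.

Choose successively orthonormal vectors $e_n,\dots,e_1$ with $\langle e_j,w_i\rangle\le0$ for $i\le j$. This is possible: the orthogonal complement of $e_{j+1},\dots,e_n$ has dimension $j$, so we may take $e_j\perp w_1,\dots,w_{j-1}$ and then choose its sign. The points $t_{j+1}e_j$ satisfy $\langle x,w_i\rangle\le T_i$ for every $i$. Hence $Z_u$ contains the interior of the simplex they span with $0$, and
$$X_u\ge c\,t_2t_3\cdots t_{n+1}.$$

By Lemma 2.1(3), the Poisson process $(T_i)$ has on average at most $Ct$ points in $[0,t)$, for $t\le1$. It can therefore be coupled with a unit-rate Poisson process $(\Gamma_j)$ so that $t_j\ge\min(1,\Gamma_j/C)$. Then
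$$X_u\ge c\,\min(1,\Gamma_{n+1})^n\prod_{j=2}^n(\Gamma_j/\Gamma_{j+1})^{j-1}.$$
The factors are independent. The variable $\Gamma_{n+1}$ has law Gamma$(n+1)$, and $\Gamma_j/\Gamma_{j+1}$ has law Beta$(j,1)$. Since $qn<n+1$ and $q(j-1)<j$, the moment bound follows.

Now let $u\to u_\infty$. For fixed $R$, Lemma 4.1 and Fubini's theorem show that all moments of the bounded variable $|Z_u\cap B_R|$ converge to those of $|\Pi_{u_\infty}\cap B_R|$. By Lemma 2.1(4), $\mathbb P(x\in Z_u)\le e^{-c\|x\|}$ whenever $u(x)\in Q^*$. Letting $R\to\infty$, we conclude that $X_u\to|\Pi_{u_\infty}|$ in law.

The moment bound and Lemma 4.2 then give $\mathbb EX_u^{-1}\to\kappa(u_\infty)$. Uniformity follows from compactness of the sphere and continuity of $\kappa$. ∎

### 4.2. Decoupling a hole from the rest of the sphere

Consider a sequence of parameters allowed in Theorem 4.1 along which $\Lambda$ is bounded. By (2.4), $\Lambda\ge cr^ne^{-\tau h_*}$, so $\tau\to\infty$.

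Let $U^*$ be the uncovered set once all shadows meeting $Q^*$ are deleted, and let $U'=U^*\setminus Q(u,2/r)$. Then $U\subset U^u\subset U^*$, and $U'$ is independent of $X_u$.

**Lemma 4.4.** *The event $\mathcal G_u=\{U=U',\ U^u\setminus U\subset Q^*\}$ has probability tending to $1$, uniformly in $u$.*

*Proof.* If $\mathcal G_u$ fails, one of the following occurs:

(a) $U$ meets $Q(u,2/r)$;

(b) $U^u$ meets $Q(u,2/r)\setminus Q^*$;

(c) $U^*\setminus U$ has a point outside $Q(u,2/r)$.

The cap $Q(u,2/r)$ meets at most $C\tau^n$ caps $Q_i$. By (2.3) and Lemma 2.1(1), event (a) has probability at most $C\tau^ne^{-\tau h_*/2}$. By (2.3) and Lemma 2.1(4), event (b) has probability at most $C\tau^ne^{-c\sqrt\tau}$.

In case (c), $U^*\setminus U$ meets some $Q_i$ with $\varphi_i:=\angle(u,v_i)\ge1/r$. For such $i$, Lemma 2.1(3) and (4) give
$$\lambda\Theta(v_i\in S,\ S\cap Q^*=\emptyset)\ge c\tau-C\sqrt\tau.$$
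Let $M=e^{c_1\tau}$. By (2.3), the indices with $\varphi_i\le M/r$ contribute at most $C(M\tau)^ne^{-c\tau+C\sqrt\tau}$. This tends to $0$ if the constant $c_1>0$ is small enough.

If $\tau\ge C_0\log r$ with $C_0=2/c_1$, then $M/r>\pi$ and no index remains.

Otherwise we use (B). For $\varphi_i>M/r$, Lemma 2.1(2) gives
$$\lambda\Theta(S\cap Q^*\ne\emptyset,\ S\cap Q_i\ne\emptyset)\le\eta:=C\tau\,\Phi(M/2).$$
We have $\min(1,y/x)\log x\le1+\log y$ for $x,y\ge1$, and $D+1\le CY$. So (B) and dominated convergence give $\Phi(x)\log x\to0$, whence $\eta\to0$.

For $U^*\setminus U$ to meet $Q_i$, a deleted shadow must meet $Q_i$, and the remaining shadows must fail to cover it. These two events are independent. Their probabilities are at most $\eta$ and, by (2.3), $Ce^\eta p(v_i)$. By (2.4), the sum over $i$ is at most $C\eta e^\eta\Lambda$, which tends to $0$. ∎

### 4.3. Proof of Theorem 4.1

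It suffices to treat sequences along which $\Lambda$ is bounded or tends to infinity.

Suppose first that $\Lambda$ is bounded. We count holes by means of
$$\mathcal N(U)=\int_U\frac{\sigma(du)}{\sigma(U\cap Q(u,1/r))}.$$
This is $0$ if $U=\emptyset$ and at least $1$ otherwise. It is bounded by the number of caps of radius $1/(2r)$ needed to cover the sphere. For $0<z\le1$, let $g(z)=\mathbb Ez^{\mathcal N(U)}$. By Fubini's theorem,
$$g'(z)=\delta^{-n}\int p(u)\,\mathbb E\Big[\frac{\delta^n\,z^{\mathcal N(U^u)-1}}{\sigma(U^u\cap Q(u,1/r))}\Big]\sigma(du).$$
The variable in brackets lies between $0$ and $X_u^{-1}$.

On $\mathcal G_u$, the set $U^u$ is the union of $U$ and $U^u\cap Q^*$. The latter is nonempty and open, has diameter less than $1/r$, and is at distance more than $1/r$ from $U$. So $\mathcal N(U^u)=\mathcal N(U')+1$, and the variable in brackets equals $X_u^{-1}z^{\mathcal N(U')}$.

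By Lemmas 4.3 and 4.4, Hölder's inequality and independence, its expectation is
$$\mathbb E[X_u^{-1}]\,\mathbb E\big[z^{\mathcal N(U')}\big]+o(1)=\kappa(u)\big(g(z)+o(1)\big),$$
uniformly in $u$ and $z$. Hence $g'=\Lambda(g+o(1))$, that is, $(e^{-\Lambda z}g)'=o(1)\,\Lambda e^{-\Lambda z}$. Integrating over $(0,1]$, with $g(1)=1$ and $g(0+)=\mathbb P(\mathfrak V\le r)$, we get
$$e^{-\Lambda}-\mathbb P(\mathfrak V\le r)=o(1)\,(1-e^{-\Lambda}).$$
This is the assertion.

Suppose now that $\Lambda\to\infty$, and fix $\Lambda_0>0$. For given $r$ and $s$, the quantity $\Lambda$ is continuous in $\lambda$ and tends to $0$ as $\lambda\to\infty$. We may therefore increase $\lambda$ until $\Lambda=\Lambda_0$. This keeps the parameters in the allowed range and can only decrease $\mathbb P(\mathfrak V>r)$. The first case gives $\liminf\mathbb P(\mathfrak V>r)\ge1-e^{-\Lambda_0}$, and $\Lambda_0$ is arbitrary. ∎

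### 4.4. Examples and remarks

Suppose that $\Sigma_u$ is even. Averaging over the signs of the $v_i$ replaces $\varpi$ by $2^{-n}$ in (4.1). By the volume formula for zonoids, $2^n\kappa(u)$ is then the volume of the body with support function $\frac12\int|\langle x,v\rangle|\,\Sigma_u(dv)$.

**Rotation-invariant grains.** By Cauchy's formula, this body is a ball. Its radius $m$ is the mean volume of the projection of $K$ on a $(d-2)$-dimensional subspace, with $m=1$ if $d=2$. Hence
$$\mathbb P(\mathfrak V>r)\sim A\,(\lambda r^2)^ne^{-\lambda hr},\qquad A=d\,\omega_d\,\omega_n\,(m/4)^n.\tag{4.3}$$

**Parallel unit cubes.** Here $h(u)=\sum|u_i|$ has $2d$ minimisers, and $\kappa=1$ at each of them. Each contributes $(1+o(1))(2/(\lambda r))^ne^{-\lambda r}$ to $\int\kappa p\,d\sigma$. Therefore $\mathbb P(\mathfrak V>r)\sim2d\,r^{d-1}e^{-\lambda r}$.

**Remark 4.1.** Assumption (A) cannot be dropped. Take unit segments in the plane, horizontal or vertical with equal probability. Then $\kappa=1$ almost everywhere and $\Lambda\asymp re^{-\lambda r/2}$. Formulas (3.1)–(3.4) and the bound $\mathbb EN_3=o(I)$ do not use the assumption on $w$, and they give $\mathbb EN\sim\Lambda$.

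The horizontal segments inside $[r/2,r-1]\times(0,1]$ have $\Theta$-measure of order $r$, with $a=O(1/r)$ and $\xi=O(1/r^2)$. By (3.1), both ends of such a shadow lie in no other shadow with probability at least $ce^{-\lambda r/2}$. So $\mathbb EN_1\ge c\Lambda$, and $\limsup\mathbb P(\mathfrak V>r)/\Lambda<1$.

**Remark 4.2.** In (B), the logarithm cannot be replaced by a smaller power of it. Take isotropic segments in the plane with $\mathbb P(D>x)\sim x^{-1}(\log x)^{-1-a}$, where $0<a<1$. Let $\lambda=(\log r)/(hr)$, so that $\Lambda\to\infty$.

The segments which cross $B_r$ completely and meet $B_{r/2}$ have mean number at least $\lambda r\,\mathbb E(D-2r)_+\asymp(\log r)^{1-a}$. Each shadows a uniformly placed arc of length at least $2\pi/3$. Hence $\mathbb P(\mathfrak V>r)\to0$.

**Remark 4.3.** When (A) fails, we obtain only the order of magnitude given by Proposition 2.1. For $d\ge3$, we do not identify the second term of the expansion.

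## 5. Sparse or distant obstacles: extreme value limits

### 5.1. Sparse obstacles

By scaling, shrinking the obstacles is equivalent to letting $\lambda\to0$. Put
$$J(\tau)=(\tau^2/2)^n\int\kappa\,e^{-\tau h}\,d\sigma,$$
and, for small $\lambda$, let $\tau_\lambda$ be the largest solution of $J(\tau)=\lambda^n$.

**Theorem 5.1.** *Under (A) and (B), for every $t\in\mathbb R$,*
$$\lim_{\lambda\to0}\mathbb P\big(h_*(\lambda\mathfrak V-\tau_\lambda)\le t\big)=\exp(-e^{-t}).$$
*For rotation-invariant grains,*
$$h\tau_\lambda=n\log\tfrac1\lambda+2n\log\log\tfrac1\lambda+\log\big(A(n/h)^{2n}\big)+o(1).$$

*Proof.* We have $\Lambda=\lambda^{-n}J(\lambda r)$ and $\tau_\lambda\to\infty$. As $\tau\to\infty$, the probability measure proportional to $\kappa e^{-\tau h}d\sigma$ concentrates near $\{h=h_*\}$. So $J(\tau+t/h_*)/J(\tau)\to e^{-t}$, and Theorem 4.1 gives the limit. In the invariant case $J(\tau)=A\tau^{2n}e^{-h\tau}$, which gives the expansion. ∎

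### 5.2. A large clearing

**Theorem 5.2.** *Let $K$ be rotation-invariant, with bounded diameter, and satisfy (A). Let $W_u$ be the length of its projection on $\mathbb Ru$, and put $b=\frac12\mathbb E\big[W_u|K_u|-|K|\big]$. For fixed $\lambda$, conditionally on $\mathfrak O\cap B_s=\emptyset$, the variable*
$$\lambda h(\mathfrak V-s)-n\log s-n\log\log s-\lambda b-\log\big(A(2n/h)^n\big)$$
*converges to the standard Gumbel law as $s\to\infty$.*

*Proof.* Suppose that $\mathbb Ru$ first meets an obstacle at $tu$, with $t>s$. Let $\zeta$ be the height of this point above the lowest point of the obstacle, heights being measured along $u$. The obstacle is at distance $t-\zeta+O(1/s)$ from the origin. As in Lemma 2.1(1), for large $\ell$,
$$\Theta(u\in S)=\ell h-\mathbb E\int_{K_u}\zeta+O(1/s).$$
On each line parallel to $u$, the heights $\zeta$ for $u$ and for $-u$ add up with the chord length to $W_u$. So the expectation above equals $b$. For $\ell\to\infty$ with $\ell=o(s)$, it follows that
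$$\Lambda\sim A(2\lambda s\ell)^ne^{\lambda b-\lambda h\ell}.$$
Theorem 4.1 now gives the result. ∎

**Remark 5.1.** For balls, these limits are those of [3, Theorems 5.1 and 5.3], but the additive constants differ from the ones printed in the 2009 version. For small discs we find $\log\pi$ where that version has $K_2=\log2$. For the clearing, the term $b=(\omega_{d-1}-\omega_d/2)\,\mathbb ER^d$, with $R$ the radius, does not appear there.

## Appendix 1: proof of Lemma 3.1

Let $D\le D_0$, and use coordinates in which $u_\theta=e_1$. Put $x=r\varepsilon\le2r^{-3/4}$ and $r'=r\cos\varepsilon$. The quantity $\mathcal M(\theta,\varepsilon)$ measures the obstacles which meet the sector $T$ and miss its two radial sides.

Replace $T$ by the triangle $T'=T\cap\{z_1\le r'\}$. This affects only the obstacles meeting $T$ but not $T'$, or $[0,re_1]$ but not $[0,r'e_1]$. Since $T\subset T'+[0,(r-r')e_1]$, their measure is at most
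$$2(r-r')(D_0+x)=O(x^2/r).$$

For fixed $K$, let $\mathcal M'_K$ be the area of the set of translates $G$ which meet $T'$ and miss its radial sides. By convexity, this condition means that $G\cap\{z_1\le r'\}$ is nonempty and lies in $T'$ minus those sides.

Let $y=r'-\min_Gz_1$ be the depth of this piece of $G$, and let $b(y)$ be the length of its projection on the second axis. The function $b$ is concave and nonnegative, and $b(y)\ge w$ for $y\ge D_0$. Integrating first over the vertical position, we find
$$\int_0^{r'}\big((r'-y)\tan\varepsilon-b(y)\big)_+dy\le\mathcal M'_K\le\int_0^{r'}\big(x-b(y)\big)_+dy.$$
Define
$$I_K(\theta,x)=x^{-2}\int_0^{D_0}(x-b(y))_+\,dy,\qquad x'=(r'-D_0)\tan\varepsilon=x(1-o(1)).$$
The previous bounds give
$$x'^2I_K(\theta,x')\le\mathcal M'_K\le x^2I_K(\theta,x)+rx\,\mathbf 1\{w\le x\}.$$
The last term has expectation $o(rx^3)=o(r^4\varepsilon^3)$. It remains to prove that
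$$\mathbb E\sup_\theta\big|I_K(\theta,x)-\gamma_K(\theta)/2\big|\to0\qquad\text{as }x\to0.$$

For $x\le w$ we have $I_K=\int_0^\infty(1-b(xy)/x)_+\,dy$. Dilating $K$ about the minimising point shows that $b(y)/y$ increases to $1/\gamma_K(\theta)$ as $y\downarrow0$. Hence $I_K(\theta,x)$ decreases to $\gamma_K(\theta)/2$ as $x\downarrow0$.

The function $I_K(\cdot,x)$ is continuous, and so is $\gamma_K$. Indeed, $\gamma_K$ is a sum of continuous bumps with non-overlapping supports, one for each corner. The bump of a corner of angle $\alpha$ has height at most $\tan((\pi-\alpha)/2)$, and $\sum(\pi-\alpha)\le2\pi$. By Dini's theorem, the convergence is uniform in $\theta$.

Finally, concavity gives $b(y)\ge wy/D_0$ on $[0,D_0]$, so $I_K\le D_0/(2w)$. The assumption on $w$ implies $\mathbb E[1/w]<\infty$. Thus $\gamma$ is bounded, and dominated convergence ends the proof. ∎

## Appendix 2: proof of Lemma 4.1

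We first prove a version for varying bodies of a formula of Kiderlen and Rataj [8]. Let $L_k\to L$ be convex bodies in $\mathbb R^n$, where $L$ has interior points and surface area measure $\Sigma_L$. For $\epsilon_k\to0+$ and finite $F\ni0$, we claim that
$$\frac{|L_k+\epsilon_kF|-|L_k|}{\epsilon_k}\to\int\max_{x\in F}\langle x,v\rangle\,\Sigma_L(dv).\tag{A.1}$$

Place the origin inside $L$. Let $\varrho$ and $\varrho_k^x$ be the radial functions of $L$ and $L_k+\epsilon_kx$. For a unit vector $e$, the points $\varrho_k^0(e)e$ and $\varrho_k^x(e)e-\epsilon_kx$ lie on $\partial L_k$. Let $\nu_k$ and $\nu_k'$ be outer unit normals at these points. The support inequalities give
$$\frac{\langle x,\nu_k'\rangle}{\langle e,\nu_k'\rangle}\le\frac{\varrho_k^x(e)-\varrho_k^0(e)}{\epsilon_k}\le\frac{\langle x,\nu_k\rangle}{\langle e,\nu_k\rangle},$$
with denominators uniformly bounded below for large $k$.

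For almost every $e$, the body $L$ has a unique normal $\nu$ at $\varrho(e)e$, and then $\nu_k,\nu'_k\to\nu$. Now
$$|L_k+\epsilon_kF|=\frac1n\int\max_{x\in F}\varrho_k^x(e)^n\,de,$$
and $\varrho^{n-1}de/\langle e,\nu\rangle$ is the surface element of $\partial L$. Dominated convergence gives (A.1).

We turn to the lemma. We have $\mathbb P(F\subset Z_u)=\exp(-\mathbb E[\lambda\Delta_K])$. Here $\Delta_K$ is the measure of the translates of $K$ which miss $B_s$ and shadow some $u(x)$, $x\in F$, but not $u$. The proof of Lemma 2.1(3) gives $\lambda\Delta_K\le C_FY$. So it suffices to find the limit of $\lambda\Delta_K$ for a fixed $K$ such that $K_{u_\infty}$ has interior points. The implied constants below depend on $K$ and $F$.

Write the translate as $y+tu+K$ with $y\perp u$, and let $\mathcal T=[s+D+1,\,r-D-1]$.

If $t\notin\mathcal T$, the translate can meet $[su(x),ru(x)]$ only within distance $2D+2$ of its ends. Apply (2.1) and (2.2) to these end pieces. They contribute $O(\lambda r\delta)=O(1/\ell)$ to $\lambda\Delta_K$.

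If $t\in\mathcal T$, the translate misses $B_s$. Since $r\delta\to0$, it shadows $u(x)$ exactly when it meets the line $\mathbb Ru(x)$. This means that $y\in t\delta x-K_u^x$, where $K_u^x$ is the projection of $K$ on $u^\perp$ parallel to $u(x)$. The Hausdorff distance from $K_u^x$ to $K_u$ is at most $D\delta\|x\|$. By (2.1), replacing $K_u^x$ by $K_u$ changes $\lambda\Delta_K$ by $O(\lambda\ell\delta)=O(1/r)$. Therefore
$$\lambda\Delta_K=\lambda\int_{\mathcal T}\big(|-K_u+t\delta F|-|K_u|\big)\,dt+o(1).$$

Here $t\delta\le2/\tau\to0$ uniformly, and $\lambda\delta\int_{\mathcal T}t\,dt\to1$. By (A.1),
$$\lambda\Delta_K\to\int\max_{x\in F}\langle x,v\rangle\,\Sigma_{-K_{u_\infty}}(dv).$$
Taking expectations proves the lemma. ∎
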